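\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\IK}{\mathrm I}
\newcommand{\rr}{\mathfrak r}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{crit}[theo]{Criterion}
\theoremstyle{remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title[24 smooth rational curves on K3 surfaces]
{A short proof that smooth rational curves attain Miyaoka's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rams and Sch\"utt on degree-$2h$
K3 surfaces with 24 smooth rational curves of degree $d>1$, where $dh$ is even.
One explicit surface serves for all $d$ and all $h>d^2$,
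in any characteristic other than $2$.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface of high degree carries few rational curves of low degree.
To make this precise, write $\rr_k(h,d)$ for the largest number of
rational curves of degree $d$ on a smooth K3 surface of degree $2h$
over an algebraically closed field $k$.
Miyaoka \cite[Proposition~A]{Miyaoka} proved that
\begin{equation}\label{eq:miyaoka}
\rr_\CC(h,d)\leq \frac{24h}{h-2d^2} \qquad (h>2d^2),
\end{equation}
which leaves room for at most $24$ curves once $h>50d^2$.

For lines, Degtyarev \cite{degt} showed that the value $24$ is missed for
infinitely many $h$. For $d\geq 3$ and large $h$, Rams and Sch\"utt
\cite{RS-24} attained it with nodal curves.
In \cite[Theorem~1.1]{RS} they attained it with \emph{smooth} curves of any
degree $d>1$, provided that $dh$ is even, $h\geq 2d(2d+3)-2$ and the
characteristic is not $2$ or $3$.
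This note gives a simpler proof of the latter theorem.
The proof also lowers the bound on $h$ and covers characteristic $3$.

\begin{theo}\label{thm}
Over any algebraically closed field $k$ of characteristic $p\neq 2$
there is a K3 surface $X$ with the following property.
For all integers $d>1$ and $h$ such that
\begin{enumerate}
\item $h>d^2$ and
\item $dh$ is even,
\end{enumerate}
$X$ has an embedding of degree $2h$ in which it contains $24$ smooth rational
curves of degree $d$. If $h>3d^2$, it contains no other curve of degree at
most $d$.
\end{theo}

As $2d(2d+3)-2>3d^2$, this contains \cite[Theorem~1.1]{RS}.
For $p\neq 2,3$ and $h>42d^2$ one has $\rr_k(h,d)\leq 24$ by
\cite[Theorem~1.1]{RS-24}, so we also recover the count of conics.

\begin{cor}[{\cite[Corollary~1.2]{RS}}]
If $p\neq 2,3$ and $h>168$, then $\rr_k(h,2)=24$.
\end{cor}

We keep the basic plan of \cite[\S 11.3]{RS-24} and \cite{RS}.
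The $24$ curves are the components of twelve fibres of type $\IK_2$,
and the degree of the surface is adjusted by divisors orthogonal to all of them.
To carry this out in arbitrary characteristic, \cite[\S 5]{RS} computes with
the Mordell--Weil lattices of two different surfaces, and then applies the
290 theorem and a variant of it for forms with one exception.

Two changes remove the need for these tools.
First, the Hodge index theorem shows that the bound on $h$ alone forces
very ampleness (Lemma~\ref{lem:ample}), so only a congruence modulo $2d$
remains to be solved. The index theorem is used in a similar way,
for $h\gg d$, by Degtyarev and Rams \cite[\S 2]{DR}.
Secondly, we choose a double cover of $\PP^1\times\PP^1$ in which the diagonal
splits. One lift of the diagonal, moved by a Klein four-group, then gives all
the sections that we need, and these are pairwise disjoint.
The symmetry is modelled on Barth's elliptic fibration on the Kummer surface
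of a $(1,2)$-polarized abelian surface \cite{Barth} (see also \cite{Mehran}).
Beyond textbook surface theory, the proof of Theorem~\ref{thm} quotes only
Saint-Donat's criterion and Lagrange's four square theorem.

\begin{conv}
From now on $k$ is algebraically closed of characteristic $p\neq2$
(possibly $p=0$). Curves on K3 surfaces are reduced and irreducible.
\end{conv}

\section{Preliminaries}

An embedding of degree $2h$ of a K3 surface $X$ is given by a very ample
divisor $H$ with $H^2=2h$, and the degree of a curve $C\subset X$ is $H.C$.
By adjunction, $C^2=2p_a(C)-2\geq -2$.
We need the following case of the results of Saint-Donat \cite{S-D},
valid for $p\neq 2$.

\begin{crit}\label{crit}
A divisor $H$ on a K3 surface is very ample if $H^2>8$, $H.C>0$ for all
curves $C$, and $H.C>2$ for all curves $C$ with $C^2=0$.
\end{crit}

\begin{lemm}\label{lem:ample}
Let $X\to\PP^1$ be an elliptic K3 surface whose singular fibres are twelve
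fibres of type $\IK_2$. Let $d>1$, and let $H$ be a divisor with $H^2=2h$ which
has degree $d$ on each of their $24$ components.
If $h>d^2$, then $H$ is very ample.
If $h>3d^2$, then all other curves have degree greater than $d$.
\end{lemm}

\begin{proof}
Let $F$ be the class of a fibre, so that $H.F=2d\geq 4$.
By the Hodge index theorem, $Z.F=0$ implies $Z^2\leq 0$ for any divisor $Z$.
Let $C$ be a curve not contained in a fibre, and put $m=C.F\geq 1$.

If $m\geq 2$, we take $Z=mH-2dC$. The inequality $Z^2\leq 0$ gives
\begin{equation}\label{eq:multi}
H.C\;\geq\;\frac{mh}{2d}+\frac{d\,C^2}{m}\;\geq\;\frac{h-d^2}{d}.
\end{equation}
When $C^2=0$, the first inequality yields $H.C\geq h/d$,
which exceeds $2$ for $h>d^2$.

If $m=1$, then $C$ is a section and $C^2=-2$. Let $T$ be the sum of the twelve
components of singular fibres which $C$ does not meet.
Then $T^2=-24$ and $H.T=12d$. For $Z=2H-4dC+dT$ we find $Z.F=0$ and
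$Z^2=8h-8d^2-16d\,(H.C)$, whence
\begin{equation}\label{eq:section}
H.C\;\geq\;\frac{h-d^2}{2d}.
\end{equation}

For $h>d^2$ we also have $H^2>8$, so Criterion~\ref{crit} applies.
For $h>3d^2$ the lower bounds in \eqref{eq:multi} and \eqref{eq:section}
exceed $d$.
\end{proof}

\section{A special elliptic K3 surface}\label{s:surface}

\begin{prop}\label{prop}
There is an elliptic K3 surface $X$ over $k$ whose singular fibres are twelve
fibres of type $\IK_2$, with divisors $A,D_1,\dots,D_4$ such that
$A.\Theta=1$ and $D_i.\Theta=0$ for each of the $24$ components $\Theta$, and
\[
A^2=-16,\qquad A.D_i=-7,\qquad D_i^2=-6,\qquad D_i.D_j=-4\quad(i\neq j).
\]
\end{prop}

\begin{proof}
The construction has four steps.

\subsection{Step 1: the parameters}
For $a\in k\setminus\{0,-1,-2\}$ and $b\in k\setminus\{0,\pm1\}$ put
\[
c(t)=t^2(t+a+2)+b^2\bigl((2a+1)t+a\bigr).
\]
Comparing the two highest and the two lowest coefficients, we see that
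\begin{equation}\label{eq:identity}
(t-1)^2c(t)=(t+a)(t^4+b^2)-\ell(t)\,t^2
\end{equation}
for a polynomial $\ell$ of degree at most $1$.
Since $c(-a)=2a^2(1-b^2)\neq 0$, this identity gives $\ell(-a)\neq0$.
Thus $\mu(t)=\ell(t)/(t+a)$ is an automorphism of $\PP^1$.

The Klein four-group $V=\{t\mapsto\pm t,\ t\mapsto\pm b/t\}$ acts on $\PP^1$
with quotient map $\varphi(t)=t^2+b^2/t^2$. The action is free outside the set
\[
\Sigma=\{0,\infty\}\cup\{t: t^4=b^2\},
\]
and $1\notin\Sigma$.
We fix $a$, and then choose $b$ so that
\emph{$c$ has three distinct roots $u_1,u_2,u_3$, none of them in $\Sigma$.}
To see that this is possible, consider
\[
\rho(t)=-\frac{t^2(t+a+2)}{(2a+1)t+a}.
\]
At the zeroes $0$ and $-a-2$ of the numerator, the denominator takes the
non-zero values $a$ and $-2(a+1)^2$. So $\rho$ has degree $3$, and it is
separable because $-a-2$ is a simple zero.
The roots of $c$ form the fibre $\rho^{-1}(b^2)$.
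For all but finitely many $b$, this fibre is reduced and avoids $0$, $\infty$
and the finitely many solutions of $\rho(t)=t^4$, as required.

By \eqref{eq:identity} we have $\varphi(u_j)=\mu(u_j)$, and these three values
are distinct. Hence the orbits $Vu_j=\varphi^{-1}(\mu(u_j))$ are three reduced
fibres of $\varphi$, comprising twelve distinct points.

\subsection{Step 2: the fibration}
Consider the double cover of $\PP^1_t\times\PP^1_x$ given by
\begin{equation}\label{eq:X}
w^2=c(x)\,\bigl((x+a)(t^4+b^2)-\ell(x)\,t^2\bigr).
\end{equation}
Its branch divisor $B$ has bidegree $(4,4)$ and is the union of four graphs over
$\PP^1_t$, namely $x=u_1$, $x=u_2$, $x=u_3$ and $x=\mu^{-1}(\varphi(t))$.
By Step~1, the singularities of $B$ are the twelve ordinary nodes
\begin{equation}\label{eq:nodes}
(t,x)=(\gamma(u_j),u_j),\qquad \gamma\in V,\quad j=1,2,3,
\end{equation}
and they have distinct $t$-coordinates.
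The minimal resolution $X$ of \eqref{eq:X} is therefore a K3 surface.
It is the double cover of the blow-up of $\PP^1\times\PP^1$ in the nodes,
branched along the strict transform of $B$.

We fibre $X$ by $t$. A line $t=\mathrm{const}$ containing no node meets $B$ in
four distinct points, so it gives a smooth fibre of genus one.
The total transform of such a line through a node consists of two smooth
rational curves. Each meets the strict transform of $B$ transversally in two
points, and they cross away from it. This gives a fibre of type $\IK_2$.
We call its component lying over the node \emph{exceptional}.

\subsection{Step 3: four disjoint sections}
By \eqref{eq:identity}, the right-hand side of \eqref{eq:X} is a square on the
diagonal. This yields the section
\[
S:\qquad x=t,\quad w=(t-1)c(t).
\]
It meets the ramification locus of \eqref{eq:X} only over $t=1,u_1,u_2,u_3$
(at $t=\infty$ the fibre coordinate $w/(t^2x^2)$ takes the value $1$ on $S$).
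None of these four values lies in $\Sigma$.

For $\gamma\in V$, the substitution $t\mapsto\gamma(t)$ multiplies the
right-hand side of \eqref{eq:X} by the square of the derivative $\gamma'(t)$.
Hence $V$ acts on $X$ by
\[
(t,x,w)\longmapsto\bigl(\gamma(t),\,x,\,\gamma'(t)\,w\bigr).
\]
We claim that the four sections $\gamma S$ are pairwise disjoint.
It suffices to compare $S$ with $\gamma S$ for $\gamma\neq\mathrm{id}$.
These sections lie over the graphs $x=t$ and $x=\gamma(t)$, so they can only
meet in the fibre over a fixed point $t_0\in\Sigma$ of $\gamma$.
The involution $\gamma$ has derivative $-1$ at $t_0$, so it acts on this fibre
as the covering involution $w\mapsto -w$
(for $t_0=\infty$, use the coordinates $1/t$ and $w/t^2$).
Since $S$ meets this fibre outside the ramification locus,
$\gamma S$ meets it in a different point. This proves the claim.

\subsection{Step 4: the divisors}
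Denote the four sections by $S_1,\dots,S_4$.
The graph $x=\gamma(t)$ contains exactly three of the nodes \eqref{eq:nodes},
those with index $\gamma$.
So each $S_i$ meets exactly three exceptional curves, and each exceptional
curve meets exactly one $S_i$. These intersection numbers equal $1$, as $S_i$
is a section. Let $E_i$ be the sum of the three exceptional curves meeting
$S_i$, and let $F$ and $G$ be the classes of the fibres of $t$ and of $x$.
Then
\begin{gather*}
S_i.S_j=-2\delta_{ij},\qquad S_i.E_j=3\delta_{ij},\qquad E_i.E_j=-6\delta_{ij},\\
F.S_i=G.S_i=1,\qquad F.G=2,\qquad G^2=0,
\end{gather*}
and $F$, $G$ are orthogonal to the exceptional curves. We put
\[
A=S_1+S_2+S_3+S_4-G,\qquad D_i=2S_i+E_i-G.
\]
For an exceptional curve $\Theta$ we get $A.\Theta=1$ and $D_i.\Theta=0$.
Since $A.F=2$ and $D_i.F=0$, the same holds for the other component $F-\Theta$
of its fibre. Finally,
\begin{align*}
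A^2&=-8-8=-16, & A.D_i&=-4+3-4-2=-7,\\
D_i^2&=-8+12-6-4=-6, & D_i.D_j&=-2-2=-4\quad(i\neq j).
\end{align*}
This completes the proof of Proposition~\ref{prop}.
\end{proof}

\section{Proof of Theorem \ref{thm}}

For $z=(z_1,\dots,z_4)\in\ZZ^4$ write $\sigma=z_1+\dots+z_4$.
By Proposition~\ref{prop} we have $(\sum z_iD_i)^2=-2q(z)$, where
\[
q(z)=2\sigma^2+\sum_{i=1}^4 z_i^2=\sum_{i=1}^4(\sigma-z_i)^2 .
\]

\begin{lemm}\label{lem:q}
The congruence $q(z)\equiv r \pmod m$ is solvable for all integers $r$ and
$m\geq 1$.
\end{lemm}

\begin{proof}
By the Chinese remainder theorem it suffices to treat two cases.

Suppose that $3\nmid m$. We may assume $r\geq 0$ and write
$r=y_1^2+\dots+y_4^2$ by Lagrange's theorem.
Choose $s$ with $3s\equiv\sum y_i\pmod m$ and put $z_i=s-y_i$.
Then $\sigma\equiv s$, so $q(z)\equiv r\pmod m$.

Suppose that $m$ is a power of $3$. We have
\[
q(u+y,\,-u+y,\,v-y,\,-v-y)=2u^2+2v^2+4y^2.
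\]
For $u=1$ and suitable $v,y\in\{0,1\}$, this is congruent to $r$ modulo $3$.
Hensel's lemma in the variable $u$ gives a solution modulo $m$.
\end{proof}

Now take $X$ from Proposition~\ref{prop}, and let $d,h$ be as in
Theorem~\ref{thm}. For any $z\in\ZZ^4$ and $n\in\ZZ$, the divisor
\[
H=dA+z_1D_1+\dots+z_4D_4+nF
\]
has degree $d$ on all $24$ components of the singular fibres, and
\[
H^2/2=-8d^2-7d\sigma-q(z)+2dn.
\]
By Lemma~\ref{lem:q} we can choose $z$ with $q(z)\equiv-(d+1)h\pmod{2d}$.
Since $dh$ is even, we get $\sigma\equiv q(z)\equiv h\pmod 2$. Therefore
\[
H^2/2\equiv -dh+(d+1)h= h\pmod{2d},
\]
and a suitable $n$ gives $H^2=2h$.
The components of the singular fibres are smooth rational curves,
so both assertions of the theorem follow from Lemma~\ref{lem:ample}.
\qed

\section{Concluding Remarks}

\subsection{}
The parity condition cannot be dropped from Theorem~\ref{thm}.
By the main theorem of \cite{DR}, for odd $d>1$ and odd $h\gg d$, a complex
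K3 surface of degree $2h$ with $24$ smooth rational curves of degree $d$ exists
if and only if $h\equiv d^2\pmod 3$.

\subsection{}
The form $q$ already occurs in \cite[\S 5.2]{RS}, where it is obtained from the
height pairing and used for even $d$ and odd $h$.
Up to sign, the $4\times4$ matrix given there is the Gram matrix of
$D_1-D_2$, $D_3-D_4$, $D_3-D_2$, $D_1$.
The model \eqref{eq:X} lets one read off this lattice from four disjoint curves,
and the divisor $A$ lets it serve for odd $d$ as well.

\subsection{}
For $p\neq 2,3$ one may take $a=-1/2$ and any $b$ with
$b^2\notin\{0,1,81\}$ in Section~\ref{s:surface}. After rescaling $w$,
the surface becomes
\[
w^2=(2x^3+3x^2-b^2)\bigl((2x-1)(t^4+b^2)-(4x+b^2-3)\,t^2\bigr).
\]

\subsection{}
For $p=3$, Theorem~\ref{thm} is only an existence statement.
We do not claim that $24$ is the maximum, since quasi-elliptic fibrations
change the upper bound in that characteristic (see \cite{RS-24}).

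\end{document}
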